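\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[left=1.2in, right=1.2in, top=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\newcommand{\R}{\mathbb{R}}

\title[Yamabe-type equation on the octonionic Heisenberg group]{A short proof of the classification of finite energy positive solutions to the Yamabe-type equation on the octonionic Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Lin's theorem that the finite energy positive solutions of the Yamabe-type equation on the $15$ dimensional octonionic Heisenberg group are the standard bubbles. The Jerison--Lee type identity is obtained as a Pohozaev identity from two conservation laws. No decay estimate is needed, and the solution is recovered from its first derivatives by an algebraic formula.
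\end{abstract}

\maketitle

\section{Introduction}

Let $G=\R^8\times\R^7$ be the octonionic Heisenberg group, of homogeneous dimension $Q=22$. This note is about the problem
\begin{equation}\label{eq}
\Delta_G u+160\,u^{\frac{Q+2}{Q-2}}=0,\qquad u>0,\qquad u\in\mathscr D^{1,2}(G),
\end{equation}
where $\mathscr D^{1,2}(G)$ is the completion of $C_c^\infty(G)$ in the norm $\|\nabla_G u\|_{L^2}$.

On the Heisenberg group the corresponding problem was solved by Jerison and Lee \cite{JL}, using divergence identities found by computer. The structure of these identities was studied by Wang \cite{W} and by Ma, Ou and Wu \cite{MOW}. The energy hypothesis was later weakened or removed; see \cite{CLMR,FV,Li}. The quaternionic case is due to Ivanov, Minchev and Vassilev \cite{IMV1,IMV2}.

Garofalo and Vassilev \cite{GV2} conjectured the same classification on every group of Heisenberg type, and proved it for partially symmetric solutions on groups of Iwasawa type. The octonionic case was settled recently by Lin \cite{Lin}, whose proof is the only one we know of.

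\begin{theorem}[Lin]\label{main}
For every solution $u$ of \eqref{eq} there are $\xi_0\in G$ and $\lambda>0$ such that
\begin{equation}\label{bubble}
u\big(\xi_0\circ(x,t)\big)=\lambda^{10}\big[(1+\lambda^2|x|^2)^2+\lambda^4|t|^2\big]^{-5}.
\end{equation}
\end{theorem}

\begin{corollary}\label{cor}
The extremals of the Folland--Stein inequality \cite{FS,F}
\begin{equation}\label{sob}
\Big(\int_G|v|^{\frac{2Q}{Q-2}}\Big)^{\frac{Q-2}{Q}}\le S\int_G|\nabla_G v|^2,\qquad v\in\mathscr D^{1,2}(G),
\end{equation}
are constant multiples of functions of the form \eqref{bubble}.
\end{corollary}

Extremals can also be classified by the method of Frank and Lieb \cite{FL}; see \cite{CLZ} for the octonionic group and \cite{Y} for all groups of Heisenberg type. That method uses minimality, so it does not give Theorem \ref{main}.

The proof in \cite{Lin} has three stages, and we replace each of them.

\begin{enumerate}
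\item There, three divergences are expanded and combined so that their indefinite terms cancel, and a tensor of rank three is used to obtain positivity. Here two conservation laws give a Pohozaev identity for an arbitrary test field. We insert a field, built from $u$ and its first derivatives, which on every bubble generates the dilations about its centre. The result is automatically quadratic in the deviation from a bubble, and Parseval's identity makes it a sum of squares.
\item There, the boundary terms are controlled by sharp two-sided decay of $u$ and by estimates for three of its derivatives. Here a cutoff and H\"older's inequality suffice.
\item There, the solution is identified through its derivatives of order up to five. Here it is read off from a first order system.
\end{enumerate}

The quantities $g_0$, $D$, $B_\nu$ below are, up to normalization, the $f$, $\mathcal D$, $B_\nu$ of \cite{Lin}, and the identity we reach is equivalent to the one found there. No result of \cite{Lin} is used. The vector $g$ is the analogue of a complex function used in \cite{JL}. Pairing a conserved trace-free tensor with a vector field is the idea of Obata \cite{O} and of the Pohozaev--Schoen identity \cite{S}. The cutoff argument adapts a scheme used on the Heisenberg group in \cite{MO,CLMR,FV}. The only results we quote are \eqref{sob} and the smoothness and positivity of weak solutions.

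\medskip
\textbf{Convention}: \textit{the indices $a,b,i,j$ run from $0$ to $7$, and $\nu$ runs from $1$ to $7$. The letter $C$ denotes absolute constants.}
\medskip

Section \ref{s2} fixes the notation. Section \ref{s3} contains the conservation laws and the identity. Theorem \ref{main} and Corollary \ref{cor} are proved in Section \ref{s4}.

\section{Notations}\label{s2}

Identify $\R^8$ with the octonions, with standard basis $e_0=1,e_1,\dots,e_7$, and let $J_a$ be the real $8\times8$ matrix of the map $x\mapsto\bar e_a x$. Polarizing $|\bar yx|=|y||x|$ gives
\begin{equation}\label{cl}
J_0=I,\qquad J_\nu^T=-J_\nu,\qquad J_a^TJ_b+J_b^TJ_a=J_aJ_b^T+J_bJ_a^T=2\delta_{ab}I .
\end{equation}
Nothing else about the octonions will be used. All products below are matrix products, so non-associativity plays no role.

The group law and the left-invariant horizontal vector fields are
\[
(x,t)\circ(y,s)=\big(x+y,\,(t^\nu+s^\nu+2J_\nu x\cdot y)_\nu\big),\qquad
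X_i=\partial_{x^i}+2\sum_\nu(J_\nu x)_i\,\partial_{t^\nu}.
\]
The fields $\partial_{t^\nu}$ commute with the $X_i$, and
\begin{equation}\label{br}
[X_i,X_j]=-4\sum_\nu(J_\nu)_{ij}\,\partial_{t^\nu}.
\end{equation}
In particular, a function annihilated by all the $X_i$ is constant. The ball $\Omega_R=\{|x|^4+|t|^2<R^4\}$ has Lebesgue measure $CR^{22}$.

We drop the subscript $G$ from $\nabla_G$ and $\Delta_G$. For a function $\varphi$, an $\R^8$-valued function $Z$ and a matrix-valued function $M$, put
\[
(\nabla\varphi)_i=X_i\varphi,\qquad (dZ)_{ij}=X_jZ_i,\qquad \dv Z=\tr dZ,\qquad(\dv M)_i=\sum_jX_jM_{ij},
\]
and $\Delta\varphi=\dv\nabla\varphi$. We write $v\otimes w=vw^T$, $\langle M,N\rangle=\tr(M^TN)$ and $|M|^2=\langle M,M\rangle$. For symmetric $M$ we have $\dv(MZ)=\dv M\cdot Z+\langle M,dZ\rangle$. Note also that
\begin{equation}\label{coord}
dx=I,\qquad\nabla|x|^2=2x,\qquad\nabla t^\nu=2J_\nu x.
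\end{equation}

\begin{lemma}
Let $v\in\R^8$ and let $M$ be symmetric and trace-free. Then
\begin{gather}
\sum_aJ_av\otimes J_av=|v|^2I,\qquad \sum_a|MJ_av|^2=|M|^2|v|^2,\label{pars}\\
\sum_\nu J_\nu MJ_\nu=M,\qquad \tr(J_aJ_bM)=0.\label{tf}
\end{gather}
\end{lemma}

\begin{proof}
By \eqref{cl}, the eight vectors $J_av\in\R^8$ are orthogonal and have length $|v|$. This gives \eqref{pars}. Since $M$ is a linear combination of matrices $v\otimes v$, it follows that $\sum_aJ_aMJ_a^T=(\tr M)I=0$, which is the first formula in \eqref{tf}. The second holds because $J_aJ_b$ is either $\pm I$ or skew.
\end{proof}

\section{Jerison--Lee type identity}\label{s3}

In this section $u$ is any smooth positive solution of the differential equation in \eqref{eq}. Put $h=u^{-1/5}$, $p=\nabla h$, and
\[
g_0=4+\frac{|p|^2}{4h},\qquad g_\nu=2\,\partial_{t^\nu}h,\qquad A=\sum_ag_aJ_a,\qquad Y=\frac{A^Tp}{2h}.
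\]
We write $g=(g_0,\dots,g_7)$. The equation becomes
\begin{equation}\label{h}
\Delta h=32+\frac{6|p|^2}{h}=24g_0-64,
\end{equation}
and \eqref{cl} gives
\begin{equation}\label{A}
A^TA=AA^T=|g|^2I,\qquad J_aA^T+AJ_a^T=2g_aI,\qquad p\cdot J_aY=\frac{g_a|p|^2}{2h}.
\end{equation}
By \eqref{br}, the skew part of $dp$ is $\sum_\nu g_\nu J_\nu$. By \eqref{h}, its trace is $8g_0+4|p|^2/h$. Hence
\begin{equation}\label{dp}
dp=D+A+\frac{|p|^2}{2h}I,\qquad\text{with $D$ symmetric and trace-free.}
\end{equation}
Finally, define the vectors
\[
B_a=\nabla g_a-J_aY,\qquad F_a=\frac{DJ_ap}{2h}.
\]

To motivate these definitions, consider the bubble \eqref{bubble} with $\xi_0=0$. For it $p=Ax$, the quantities $D$ and $B_a$ vanish, and $(Y,g_1,\dots,g_7)=8\lambda^2(x,t/2)$. So the last expression recovers the position relative to the centre of the bubble. The next lemma says that for every solution $dY$ is a multiple of $I$, up to terms linear in $D$ and $B_a$.

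\begin{lemma}
We have $B_0=F_0$ and
\begin{equation}\label{dY}
2h\,dY=|g|^2I+A^TD+\sum_aJ_a^Tp\otimes B_a .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{dp},
\[
\nabla g_0=\frac{(dp)^Tp}{2h}-\frac{|p|^2}{4h^2}\,p=\frac{Dp+A^Tp}{2h}=F_0+Y,
\]
so $B_0=F_0$. Differentiating $2hY=A^Tp$ and using \eqref{A} and \eqref{dp}, we get
\[
2h\,dY+2Y\otimes p=A^TD+|g|^2I+\frac{|p|^2}{2h}A^T+\sum_aJ_a^Tp\otimes(B_a+J_aY).
\]
By \eqref{A}, $2hJ_aY=2g_ap-AJ_a^Tp$. Since $J_a^T=\pm J_a$, \eqref{pars} then gives
\[
\sum_aJ_a^Tp\otimes J_aY=2Y\otimes p-\frac{|p|^2}{2h}A^T ,
\]
and \eqref{dY} follows.
\end{proof}

\begin{proposition}[Conservation laws]\label{cons}
The symmetric trace-free matrix $T=h^{-11}D$ and the vectors $T_\nu=h^{-11}(3B_\nu-F_\nu)$ satisfy
\begin{equation}\label{laws}
\dv T=\sum_\nu J_\nu T_\nu,\qquad \dv T_\nu=0 .
\end{equation}
\end{proposition}

\begin{proof}
Put $\beta=-\sum_aJ_a^TB_a=\sum_\nu J_\nu B_\nu-B_0$.

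\emph{The first law.} We differentiate \eqref{h} horizontally. By \eqref{br},
\[
\sum_jX_jX_ip_j=X_i\Delta h+4\sum_{\nu,j}(J_\nu)_{ij}\,\partial_{t^\nu}p_j,
\]
that is, $\dv\big((dp)^T\big)=24\nabla g_0+2\sum_\nu J_\nu\nabla g_\nu$. By \eqref{dp}, we also have $(dp)^T=D+(3g_0-8)I-\sum_\nu g_\nu J_\nu$. Therefore
\[
\dv D=21\nabla g_0+3\sum_\nu J_\nu\nabla g_\nu=21B_0+3\sum_\nu J_\nu B_\nu ,
\]
where the terms in $Y$ cancel because $\sum_\nu J_\nu^2=-7I$. As $Dp=2hB_0$, we obtain
\begin{equation}\label{divD}
\dv(h^{-11}D)=h^{-11}\Big(3\sum_\nu J_\nu B_\nu-B_0\Big),\qquad \dv(h^{-12}D)=3h^{-12}\beta .
\end{equation}
By \eqref{tf}, $\sum_\nu J_\nu F_\nu=F_0=B_0$. So the first formula in \eqref{divD} is the first law.

\emph{The second law.} We differentiate \eqref{h} in $t^\nu$. By the last formula in \eqref{A},
\[
\Delta g_\nu=48\,\partial_{t^\nu}g_0=\frac{12}{h}\Big(p\cdot\nabla g_\nu-\frac{g_\nu|p|^2}{2h}\Big)=\frac{12}{h}\,p\cdot B_\nu .
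\]
Next, multiply \eqref{dY} by $J_\nu$ and take the trace. The first two terms contribute nothing, by $\tr J_\nu=0$ and \eqref{tf}. Since $J_\nu J_a^T=2\delta_{a\nu}I+J_aJ_\nu$, we are left with
\[
2h\dv(J_\nu Y)=\sum_aJ_\nu J_a^Tp\cdot B_a=2p\cdot B_\nu-\beta\cdot J_\nu p .
\]
Thus $h\dv B_\nu=11\,p\cdot B_\nu+\frac12\beta\cdot J_\nu p$, or equivalently
\[
\dv(h^{-11}B_\nu)=\tfrac12h^{-12}\beta\cdot J_\nu p .
\]
On the other hand, $\langle D,J_\nu\,dp\rangle=0$ by \eqref{dp}, \eqref{tf} and $\tr(DJ_\nu D)=0$. So the second formula in \eqref{divD} gives
\[
\dv(h^{-11}F_\nu)=\tfrac12\dv(h^{-12}DJ_\nu p)=\tfrac32h^{-12}\beta\cdot J_\nu p .
\]
The last two displays show that $\dv T_\nu=0$.
\end{proof}

By \eqref{laws}, any smooth $Z:G\to\R^8$ and $z_\nu:G\to\R$ satisfy the Pohozaev identity
\begin{equation}\label{poh}
\dv\Big(TZ+\sum_\nu z_\nu T_\nu\Big)=\langle T,dZ\rangle+\sum_\nu T_\nu\cdot(\nabla z_\nu-J_\nu Z).
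\end{equation}
By \eqref{coord}, the right side vanishes for $(Z,z)=(x,t/2)$, the pair which represents the dilations. We use instead $Z=Y$ and $z_\nu=g_\nu$.

\begin{theorem}[Jerison--Lee type identity]\label{JLthm}
Let $V=TY+\sum_\nu g_\nu T_\nu$, and define $q\ge0$ by
\[
q^2=\frac{2|D|^2}{h}+\sum_a\Big(|B_a|^2+\frac12|F_a-2B_a|^2\Big).
\]
Then
\begin{equation}\label{JL}
\dv V=h^{-11}q^2,\qquad |V|\le Ch^{-11}|g|\,q .
\end{equation}
\end{theorem}

\begin{proof}
By \eqref{dY} and $B_0=F_0$,
\[
\langle D,dY\rangle=\frac{g_0|D|^2}{2h}+|B_0|^2-\sum_\nu F_\nu\cdot B_\nu .
\]
Hence \eqref{poh} gives, again using $B_0=F_0$,
\[
h^{11}\dv V=\langle D,dY\rangle+\sum_\nu(3B_\nu-F_\nu)\cdot B_\nu=\frac{g_0|D|^2}{2h}+\sum_a\big(3|B_a|^2-2F_a\cdot B_a\big).
\]
By the definition of $g_0$ and \eqref{pars},
\[
\frac{g_0|D|^2}{2h}=\frac{2|D|^2}{h}+\frac12\sum_a|F_a|^2 .
\]
Completing the square proves the identity. For the bound, note that $DY=g_0F_0-\sum_\nu g_\nu F_\nu$ and $|B_a|+|F_a|\le Cq$.
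\end{proof}

\section{Proof of the main result}\label{s4}

\subsection{Regularity}
We quote the following standard fact.

\begin{proposition}[\cite{GV1,F}]\label{reg}
A nonnegative weak solution $u\in\mathscr D^{1,2}(G)\setminus\{0\}$ of $\Delta u+160u^{6/5}=0$ is positive and smooth.
\end{proposition}

Indeed, $u$ is bounded by \cite{GV1}, and the rest follows from the strong maximum principle and the interior estimates of \cite{F}. So Section \ref{s3} applies to every solution of \eqref{eq}. By \eqref{sob}, the measure
\[
d\mu=h^{-11}\,dx\,dt=u^{\frac{2Q}{Q-2}}\,dx\,dt
\]
is finite.

\subsection{Integration estimates}

\begin{lemma}\label{cut}
For every $R>0$,
\[
\int_{\Omega_R}q^2\,d\mu\le CR^{-2}m,\qquad\text{where } m=1+\mu(\Omega_{2R}).
\]
\end{lemma}

\begin{proof}
Choose $\eta\in C_c^\infty(\Omega_{2R})$ with $0\le\eta\le1$, $\eta=1$ on $\Omega_R$ and $|\nabla\eta|\le C/R$. Let $\|\cdot\|$ be the norm of $L^2(\mu)$, and put $N=\|\eta^2g\|>0$. Testing \eqref{JL} with $\eta^6$ gives $\|\eta^3q\|^2\le CR^{-1}\|\eta^3q\|\,N$, so
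\begin{equation}\label{c1}
\|\eta^3q\|\le CR^{-1}N .
\end{equation}
It remains to show that $N\le Cm^{1/2}$.

By H\"older's inequality, $\int_{\Omega_{2R}}h^2\,d\mu\le\mu(\Omega_{2R})^{9/11}|\Omega_{2R}|^{2/11}\le CmR^4$. Since $|p|^2\le4h|g|$, this gives
\begin{equation}\label{c2}
\|\eta p\|^2\le CR^2m^{1/2}N .
\end{equation}

Next we compute the divergence of $h^{-11}Ap$. By \eqref{dp} and \eqref{A},
\[
\tr(A\,dp)=8g_0^2-8\sum_\nu g_\nu^2+\frac{4g_0|p|^2}{h},\qquad
\sum_a\nabla g_a\cdot J_ap=\frac{4g_0|p|^2}{h}+\sum_aB_a\cdot J_ap .
\]
The sum of these is $\dv(Ap)$. Using $p\cdot Ap=g_0|p|^2$ and $|p|^2/h=4g_0-16$, we find
\begin{align*}
h^{11}\dv(h^{-11}Ap)&=-4g_0^2-8\sum_\nu g_\nu^2+48g_0+\sum_aB_a\cdot J_ap\\
&\le-4|g|^2+48|g|+Cq|p| .
\end{align*}
Test this with $\eta^4$ and use $|Ap|=|g||p|$, followed by \eqref{c1} and \eqref{c2}:
\[
4N^2\le48m^{1/2}N+C\big(\|\eta^3q\|+R^{-1}N\big)\|\eta p\|\le CN\big(m^{1/2}+m^{1/4}N^{1/2}\big).
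\]
Hence $N\le Cm^{1/2}$.
\end{proof}

Since $\mu$ is finite, letting $R\to\infty$ gives $q\equiv0$. Thus
\begin{equation}\label{zero}
D=0,\qquad \nabla g_a=J_aY\quad\text{for all }a .
\end{equation}

\subsection{The conclusion}

\begin{proof}[Proof of Theorem \ref{main}]
Let $P=|g|^2/(2h)>0$, so that $AY=Pp$ by \eqref{A}. By \eqref{zero},
\[
\nabla(hP)=\sum_ag_a\nabla g_a=AY=P\,\nabla h .
\]
So $P$ is a constant, which we write as $8\lambda^2$ with $\lambda>0$.

Now \eqref{dY} reads $dY=PI$, so $Y=P(x-x_0)$ for some $x_0\in\R^8$. All our quantities are defined by left-invariant operators, so after a left translation we may assume that $Y=8\lambda^2x$. Then \eqref{zero} and \eqref{coord} give
\[
g_0=c+4\lambda^2|x|^2,\qquad g_\nu=4\lambda^2(t^\nu-t_0^\nu)
\]
for some $c\in\R$ and $t_0\in\R^7$. A translation in $t$ makes $t_0=0$. At $x=0$ we have $p=AY/P=0$, so $c=4$ by the definition of $g_0$. Therefore
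\[
h=\frac{|g|^2}{2P}=\lambda^{-2}\big[(1+\lambda^2|x|^2)^2+\lambda^4|t|^2\big],
\]
and $u=h^{-5}$ is given by \eqref{bubble}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
If $v\ne0$ is an extremal, then so is $|v|$. By the Euler--Lagrange equation and Proposition \ref{reg}, a positive multiple of $|v|$ solves \eqref{eq}, and so has the form \eqref{bubble}. The function $w=v/|v|$ then has a locally square integrable horizontal gradient, and $w^2=1$ forces $\nabla w=0$. So $w$ is constant.
\end{proof}

Apart from regularity, finite energy was used only to make the right side in Lemma \ref{cut} tend to zero. Hence \eqref{bubble} holds for every smooth positive solution with $\liminf_{R\to\infty}R^{-2}\int_{\Omega_R}u^{2Q/(Q-2)}=0$. Growth conditions of this kind were considered on the Heisenberg group in \cite{FV}.

\end{document}
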